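# The Second Moment of Polytopes with Few Facets: Limits of Shaping and Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract**—The normalized second moment $G$ of a region determines its shaping gain and its distortion as a quantization cell. The quantity $\ln(2\pi eG)$ measures how much of the ultimate 1.53 dB gain the region misses. We study the smallest value of this loss over $d$-dimensional polytopes with at most $m$ facets. The lower bounds known to us are $O(\ln d/d)$ for every $m$. We prove that, for all $d\ge2$ and $m\ge d+1$, the smallest loss is within universal constant factors of $1/\ln(2m/d)+(\ln d)/d$. When $m/d$ is large and the first term dominates, the loss lies asymptotically between $(\pi^2/6-1)/\ln(m/d)$ and $1/\ln(m/d)$. Hence a loss of $\varepsilon$ in high dimension requires $e^{\Theta(1/\varepsilon)}$ facets per dimension, and intersections of random slabs attain this order. The converse extends to quantizers with polyhedral cells. In particular, such quantizers cannot approach the rate-distortion function of a white Gaussian source, at any positive rate, with a bounded number of facets per dimension.

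## I. Introduction

Constellation shaping and vector quantization both exploit the advantage of a high-dimensional ball over a cube. For a convex body $P\subset\mathbb R^d$ and $X$ uniform on $P$, let
$$
G(P)=\frac{\mathrm E\|X-\mathrm EX\|^2}{d\,\mathrm{vol}(P)^{2/d}},\qquad L(P)=\ln\big(2\pi e\,G(P)\big).\tag{1}
$$
The shaping gain of $P$ is $1/(12G(P))$ [1]. If $P$ is the Voronoi cell of a lattice, then $L(P)/2$ is the high-resolution redundancy of the lattice quantizer in nats per sample [2], [3]. We call $L(P)$ the *loss*. It equals $0.353$ (1.53 dB) for a cube and tends to zero for balls.

The loss is usually studied as a function of the dimension. Dimension alone, however, says little about how complicated a region is. A region specified by $m$ linear comparisons has at most $m$ facets, and a Voronoi cell has one facet for each neighbor needed to describe it. A cube has two facets per dimension, while a generic lattice cell has exponentially many. How many facets are needed to recover all but a small part of the 1.53 dB?

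### A. Related Work on Shaping and Quantization

Among bodies of a given volume, the ball has the least second moment. This gives the sphere bound [4]
$$
L(P)\ge L_{\rm B}(d):=\ln\frac{2e\,\Gamma(1+d/2)^{2/d}}{d+2}=\frac{\ln(\pi d)-2}{d}+O(d^{-2}).\tag{2}
$$
A result of Poltyrev, presented by Zamir and Feder [3], shows that some lattices have loss $O(\ln d/d)$. Their cells may have up to $2(2^d-1)$ facets [5].

The minimization of the moment for a given number of facets goes back to Fejes Tóth, who treated the plane, where regular polygons are optimal [6]. For lattices in general dimension, Liu [7] recently proved a lower bound in terms of the number $m$ of Voronoi facets, establishing the lattice case of a conjecture of Ajjanagadde [8]. It compares the cell with $m$ circular cones of equal solid angle. This is the closest earlier result that we know. In high dimension it gives a loss of only $O(\ln d/d)$, whatever $m$ is; see the remark in Sec. IV.

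### B. Related Work in Convex Geometry

Several other extremal problems for polytopes with few facets are understood up to constants. These include the least volume for a given inradius [9], [10], the least isoperimetric quotient [11], and the largest Gaussian surface area [12]. Those results concern quantities that grow with the dimension. The loss requires a finer estimate, since a constant-factor bound on $G$ does not distinguish a cube from a ball.

The number of facets is invariant under affine maps. Our problem is therefore equivalent to minimizing the isotropic constant over polytopes with at most $m$ facets. Isotropic constants of random polytopes have been bounded from above, up to constant factors, in work on the slicing problem; see, e.g., [13].

### C. Our Work

*1) Problem:* We determine the order of
$$
L^*(d,m):=\inf\{L(P):P\subset\mathbb R^d\text{ is a convex polytope with at most }m\text{ facets}\}.
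$$
No symmetry, simplicity or tiling property is assumed.

*2) Method:* The loss is a normalized relative entropy from a Gaussian law. We bound it from below by constructing a map that increases the entropy of the cell at a small cost in power. The map moves each point away from its projections onto slightly shrunken copies of the cell. A divergence identity shows that these projections land on faces of large codimension, which produces the entropy gain. Since there are few such faces, the displacement is only weakly correlated with the point, which limits the cost in power.

Two ingredients have familiar counterparts. The divergence of a polyhedral projection is used to count degrees of freedom in constrained regression [14], and Lemma 3 is a selection-bias bound of the type in [15]. The conversion of tight constraints into an entropy deficit is analogous to the satisfiability coding lemma [16].

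*3) Summary of Contribution:*

- In Sec. III, we prove a general lower bound on the loss of a random vector supported on polyhedral cells.
- In Sec. IV, we combine it with a random construction to obtain
$$
L^*(d,m)\asymp\frac1{\ln(2m/d)}+\frac{\ln d}{d}\qquad\text{for all }d\ge2,\ m\ge d+1 .
$$
The asymptotic constant of the first term is located between $\pi^2/6-1\approx0.645$ and $1$.
- In Sec. V, we apply the converse to quantizers at finite rates and to lattices. For lattices, the upper and lower bounds differ by a factor of order at most $\ln\ln(m/d)$ when $m/d$ is large.

*Notation:* Logarithms are natural, and $h(\cdot)$ and $H(\cdot)$ denote differential and discrete entropy. We write $A\asymp B$ if $A/B$ lies between two positive universal constants. Throughout,
$$
\psi(u):=1-(1+u)e^{-u},\qquad\text{so that }0\le\psi(u)\le u^2/2\text{ for }u\ge0 .
$$

## II. Preliminaries

### A. A Polyhedral Error Model

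Let $I$ be a discrete random index. To each value $i$ we attach a possibly unbounded polyhedron
$$
P_i=\{x\in\mathbb R^d:\langle n_{i,l},x\rangle\le h_{i,l},\ l=1,\dots,m_i\},
$$
with one inequality per facet, unit normals $n_{i,l}$, and $h_{i,l}>0$. Given $I=i$, the random vector $Z$ has a density $f_i$ that vanishes outside $P_i$ and agrees on $P_i$ with a positive $C^1$ function. We assume that $\mathrm E\|Z\|^2=d$, that $h(Z|I)$ is finite, and that $\mathrm E\,m_I\le m<\infty$. Define
$$
L:=\ln(2\pi e)-\frac2d\,h(Z|I),\qquad
\theta:=1-\Big(\frac1d\,\mathrm E\|\nabla\ln f_I(Z)\|^2\Big)^{1/2}.\tag{3}
$$
Then $L\ge0$, because the Gaussian law maximizes entropy. We assume $\theta>0$. Two cases are of interest.

*1) A single polytope:* Translate and scale $P$ so that its uniform law has mean zero and second moment $d$. Then $L=L(P)$ and $\theta=1$.

*2) A quantizer:* Let $X$ have a positive $C^1$ density $f$ on $\mathbb R^d$, a finite second moment, and finite Fisher information per dimension $\mathcal J=\mathrm E\|\nabla\ln f(X)\|^2/d$. Partition $\mathbb R^d$ into polyhedral cells, let $I$ index the cell containing $X$, and let $c_i$ be the centroid of cell $i$, which is an interior point. Put $R=H(I)/d$, assumed finite, and $\Delta=\mathrm E\|X-c_I\|^2/d$. For $Z=(X-c_I)/\sqrt\Delta$ we have $h(Z|I)=h(X)-H(I)-\frac d2\ln\Delta$. Hence
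$$
\frac L2=R-\Big(\frac{h(X)}d-\frac12\ln(2\pi e\Delta)\Big),\qquad\theta=1-\sqrt{\mathcal J\Delta}.\tag{4}
$$
Thus $L/2$ is the excess of the rate over the Shannon lower bound.

### B. Projection onto a Shrunken Cell

Fix one polyhedron $P$ of the model. For $0\le\delta<1$, let $p_\delta(x)$ be the point of $(1-\delta)P$ nearest to $x$, and let
$$
v_\delta(x):=x-p_\delta(x).
$$
The field $v_\delta$ is 1-Lipschitz. It is the gradient of the convex function $\frac12\mathrm{dist}(x,(1-\delta)P)^2$.

For a nonempty face $F$ of $P$, including $P$ itself, let $N_F$ be its normal cone. Let $\Pi_F$ be the orthogonal projector onto the span of $N_F$, and let $y_F$ be the point of the affine hull of $F$ nearest to the origin. The finitely many convex sets $(1-\delta)\,\mathrm{relint}F+N_F$ partition $\mathbb R^d$. On the set belonging to $F$,
$$
v_\delta(x)=\Pi_Fx-(1-\delta)y_F\in N_F .\tag{5}
$$
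We denote the projector in (5) by $\Pi_\delta(x)$ and its rank by $j_\delta(x)$, and we abbreviate $\Pi_\delta(x)x$ to $\Pi_\delta x$. The range of $\Pi_\delta(x)$ has a basis consisting of $j_\delta(x)$ facet normals. For almost every $x$,
$$
Dv_\delta(x)=\Pi_\delta(x),\qquad\mathrm{div}\,v_\delta(x)=j_\delta(x).\tag{6}
$$

**Lemma 1**: *For $x\in P$ and $0\le\delta<1$,*
$$
\|v_\delta(x)\|\le\delta\|x\|,\qquad\|v_\delta(x)-\delta x\|\le\delta\|x\|,\tag{7}
$$
*and*
$$
\langle x,v_\delta(x)\rangle\le\int_0^\delta\frac{\|\Pi_sx\|^2}{(1-s)^2}\,\mathrm ds .\tag{8}
$$

*Proof:* See Appendix A. ∎

When these objects are evaluated at $Z$, they refer to the cell $P_I$.

## III. Lower Bounds on the Loss: Explicit and Asymptotic Results

We first show that the projection lands, on average, on a face of large codimension.

**Lemma 2**: *For $0\le\delta<1$, we have $\mathrm E\,j_\delta(Z)\ge\theta\delta d$.*

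*Proof:* Fix $I=i$, drop the index, and let $Y(x)=v_\delta(x)-\delta x$. On the facet with normal $n_l$,
$$
\langle Y(x),n_l\rangle=(1-\delta)h_l-\langle p_\delta(x),n_l\rangle\ge0,
$$
because $p_\delta(x)\in(1-\delta)P$. The divergence theorem for the locally Lipschitz field $fY$ therefore gives
$$
\int_P\mathrm{div}(fY)\,\mathrm dx\ge0 .
$$
If $P$ is unbounded, first multiply by a smooth cutoff $\chi(x/r)$ and let $r\to\infty$. The additional term vanishes because $f\|Y\|$ is integrable by (7).

Using (6) and averaging over $I$, we obtain
$$
\mathrm E\,j_\delta(Z)\ge\delta d-\mathrm E\langle\nabla\ln f_I(Z),Y(Z)\rangle .
$$
By (7) and the Cauchy–Schwarz inequality, the last expectation is at most $(1-\theta)\sqrt d\cdot\delta\sqrt d$. ∎

The next lemma limits the energy of $Z$ in the normal space of that face. It is the only place where the number of facets is used.

**Lemma 3**: *Let $0\le\delta<1$, $u\ge0$, $\tau>0$ and $0<\eta<1$, and put $T=2\tau+\ln(1/\eta)$. Then*
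$$
(1-\eta)\,\mathrm E\|\Pi_\delta Z\|^2\le e^{-u}\big(T\,\mathrm E\,j_\delta(Z)+dL+2me^{-\tau}\big)+d\,\psi(u).\tag{9}
$$

*Proof:* Write $J=\mathrm E\,j_\delta(Z)$ and $A=\mathrm E\|\Pi_\delta Z\|^2$. For a linearly independent set $B$ of facet normals of $P_i$, possibly empty, let $\varphi_B$ be the centered Gaussian density with variance $e^{-u}/\eta$ on the span of $B$ and variance $e^{-u}$ on its orthogonal complement. The function
$$
q_i=(1+e^{-\tau})^{-m_i}\sum_Be^{-\tau|B|}\varphi_B
$$
has integral at most one, so $h(Z|I)\le-\mathrm E\ln q_I(Z)$. Bound $q_I(Z)$ from below by a single term whose set $B$ spans the range of $\Pi_\delta(Z)$. This gives
$$
h(Z|I)\le\tau J+me^{-\tau}+\frac d2\big(\ln(2\pi)-u\big)+\frac J2\ln\frac1\eta+\frac{e^u}2\big(d-(1-\eta)A\big).
$$
Substituting $h(Z|I)=\frac d2(\ln(2\pi)+1-L)$ and solving for $A$ yields (9). ∎

We now combine the projections at different depths. The function $a$ below specifies how strongly the boundary layer is stretched at each depth.

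**Theorem 4**: *Let $a:[0,U]\to[1,\infty)$ be a $C^1$ function with $a(U)=1$ and*
$$
\kappa(u):=-\frac{a'(u)}{a(u)}-(a(u)-1)e^{-u}\ge0 .
$$
*Put $\mu=\int_0^U(a-1)\,\mathrm du$. Let $\tau,\eta,T$ be as in Lemma 3, and let $b>U$ satisfy*
$$
T\le(1-\eta)\,b\,(1-U/b)^2 .\tag{10}
$$
*Then*
$$
\Big(\frac12+\frac\mu T\Big)L\ \ge\ \frac\theta b\int_0^Uu\kappa\,\mathrm du-\frac1T\int_0^U(a-1)\psi\,\mathrm du-\frac{2\mu me^{-\tau}}{dT}-\frac{\mu^2}{2b^2}.\tag{11}
$$

*Proof:* The condition $\kappa\ge0$ implies $a'\le0$. For each cell, define
$$
W(x)=\int_0^U(-a'(u))\,v_{u/b}(x)\,\mathrm du,\qquad\Phi(x)=x+W(x).
$$
The map $\Phi$ is Lipschitz and is the gradient of a strongly convex function. It is therefore a bi-Lipschitz bijection of $\mathbb R^d$. The change-of-variables formula and comparison with the standard Gaussian density give
$$
h(Z|I)+\mathrm E\ln\det D\Phi(Z)=h(\Phi(Z)|I)\le\frac d2\ln(2\pi)+\frac12\mathrm E\|Z+W(Z)\|^2 .
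$$
By (3), this reads
$$
\frac{dL}2\ge\mathrm E\ln\det D\Phi(Z)-\mathrm E\langle Z,W(Z)\rangle-\frac12\mathrm E\|W(Z)\|^2 .\tag{12}
$$
We bound the three terms separately. Write $J_u=\mathrm E\,j_{u/b}(Z)$.

*The determinant.* Let
$$
K(u)=\mathrm{Id}+\int_u^U(-a'(w))\,\Pi_{w/b}(x)\,\mathrm dw .
$$
By (6), Fubini's theorem and dominated convergence, $D\Phi(x)=K(0)$ for almost every $x$. Since $\mathrm{Id}\preceq K(u)\preceq a(u)\,\mathrm{Id}$, for almost every $u$ we have
$$
-\frac{\mathrm d}{\mathrm du}\ln\det K(u)=-a'(u)\,\mathrm{tr}\big(K(u)^{-1}\Pi_{u/b}(x)\big)\ge-\frac{a'(u)}{a(u)}\,j_{u/b}(x).
$$
Integrating from $0$ to $U$ and taking expectations,
$$
\mathrm E\ln\det D\Phi(Z)\ge\int_0^U\Big(-\frac{a'}a\Big)J_u\,\mathrm du .\tag{13}
$$

*The correlation.* Apply (8) and exchange the order of integration. Then apply Lemma 3 with $\delta=u/b$, and use (10):
$$
\begin{aligned}
\mathrm E\langle Z,W(Z)\rangle
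&\le\frac1{b(1-U/b)^2}\int_0^U(a-1)\,\mathrm E\|\Pi_{u/b}Z\|^2\,\mathrm du\\
&\le\int_0^U(a-1)e^{-u}J_u\,\mathrm du+\frac\mu T\big(dL+2me^{-\tau}\big)+\frac dT\int_0^U(a-1)\psi\,\mathrm du .
\end{aligned}\tag{14}
$$

*The displacement.* By (7),
$$
\|W(Z)\|\le\frac{\|Z\|}b\int_0^U(-a'(u))\,u\,\mathrm du=\frac{\mu\|Z\|}b,
$$
so $\mathrm E\|W(Z)\|^2\le d\mu^2/b^2$.

Insert these bounds into (12). The terms containing $J_u$ combine to $\int_0^U\kappa J_u\,\mathrm du$. Since $\kappa\ge0$, Lemma 2 allows us to replace $J_u$ by $\theta du/b$. Dividing by $d$ proves (11). ∎

A linear choice of $a$ gives a bound valid for all parameters.

**Corollary 5**: *In the model of Sec. II-A,*
$$
L\ge\frac{\theta^2}{288\,\ln\big(68(1+m/d)/\theta\big)}.\tag{15}
$$

*Proof:* Take
$$
U=\frac{\sqrt\theta}4,\quad a(u)=1+U-u,\quad\eta=\frac12,\quad\tau=\ln\frac{48(1+m/d)}\theta,\quad b=3T .
$$
Then $T>8$ and (10) holds. Moreover $\kappa\ge1-2U\ge1/2$ and $\mu=U^2/2\le1/32$. We also have
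$$
\int_0^Uu\kappa\,\mathrm du\ge\frac{U^2}4,\qquad\int_0^U(a-1)\psi\,\mathrm du\le\frac{U^4}{24}.
$$
With $U^2=\theta/16$, (11) implies
$$
\frac{17}{32}L\ge\frac{\theta U^2}T\Big(\frac1{12}-\frac1{384}-\frac1{48}-\frac1{1152}\Big)=\frac{17\,\theta U^2}{288\,T}.
$$
Thus $L\ge\theta^2/(144T)$. Finally, $T\le2\ln(68(1+m/d)/\theta)$. ∎

The constant in (15) is not optimized. For large $m/d$, a better choice of $a$ gives a much larger one.

**Corollary 6**: *As $m/d\to\infty$ and $\theta\to1$, uniformly in $d$ and in the model,*
$$
L\ge\frac{\pi^2/6-1-o(1)}{\ln(m/d)}.\tag{16}
$$

*Proof:* Fix $\eta\in(0,1)$, $U>0$ and $\epsilon>0$, and let
$$
a(u)=\frac{1-e^{-(U+\epsilon)}}{1-e^{-(u+\epsilon)}} .
$$
Then $-a'/a=1/(e^{u+\epsilon}-1)\ge a-1$, so $\kappa\ge0$. Take $\tau=\ln(m/d)+\ln\ln(m/d)$ and $b=T/(1-\eta)^2$. Condition (10) holds for large $m/d$, and $T/2\sim\ln(m/d)$. Multiplying (11) by $T$, we obtain
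$$
\liminf L\ln(m/d)\ge(1-\eta)^2\int_0^Uu\kappa\,\mathrm du-\int_0^U(a-1)\psi\,\mathrm du .
$$
Let $\eta\to0$. Integration by parts gives $\int_0^Uu(-a'/a)\,\mathrm du=\int_0^U\ln a\,\mathrm du$, and we have $ue^{-u}+\psi(u)=1-e^{-u}$. The right side therefore becomes
$$
\int_0^U\big[\ln a-(a-1)(1-e^{-u})\big]\,\mathrm du .
$$
Now let $\epsilon\to0$ and $U\to\infty$. Since $1\le a\le(1-e^{-u})^{-1}$, dominated convergence gives the limit
$$
\int_0^\infty\big[-\ln(1-e^{-u})-e^{-u}\big]\,\mathrm du=\frac{\pi^2}6-1 .
$$
∎

## IV. Optimal Polytopes with a Given Number of Facets

For the upper bound we use an intersection of random slabs,
$$
P=\{x:|\langle g_l,x\rangle|\le1,\ l=1,\dots,n\},\tag{17}
$$
where $g_1,\dots,g_n$ are independent standard Gaussian vectors in $\mathbb R^d$. It has at most $2n$ facets.

**Proposition 7**: *Let $0<\epsilon<1$ and $\epsilon n>d+2$. With positive probability, (17) is a polytope satisfying*
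$$
L(P)\le L_{\rm B}(d)+\frac1{1-\epsilon}\left[\frac2d+\frac{1+2/d}{\ln\big(\epsilon n/(d+2)\big)}\right].\tag{18}
$$

*Proof:* See Appendix B. ∎

Together with Sec. III, this gives our main result.

**Theorem 8**: *The smallest loss $L^*(d,m)$ has the following properties.*

- *For all $d\ge2$ and $m\ge d+1$,*
$$
L^*(d,m)\asymp\frac1{\ln(2m/d)}+\frac{\ln d}d .\tag{19}
$$
- *If $m/d\to\infty$ and $\ln(m/d)=o(d/\ln d)$, then*
$$
\frac{\pi^2}6-1-o(1)\le L^*(d,m)\,\ln\frac md\le1+o(1).\tag{20}
$$

*Proof:* The function $L_{\rm B}(d)$ is positive for every $d$, so (2) gives $L_{\rm B}(d)\asymp(\ln d)/d$ for $d\ge2$. The lower bound in (19) follows from (2) and Corollary 5 with $\theta=1$.

For the upper bound, first let $m\ge64d$. Apply Proposition 7 with $n=\lfloor m/2\rfloor$ and $\epsilon=1/2$. Since
$$
\ln\frac{\epsilon n}{d+2}\ge\ln\frac m{12d}\ge\frac13\ln\frac{2m}d,
$$
we obtain $L^*(d,m)\le L_{\rm B}(d)+4/d+12/\ln(2m/d)$.

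For $d+1\le m<64d$, the right side of (19) is bounded below by a constant. It then suffices to use the regular simplex, for which [5]
$$
G=\frac{(d!)^{2/d}}{(d+1)^{1+1/d}(d+2)}\le\frac14 .
$$

The lower bound in (20) is Corollary 6. The upper bound follows from Proposition 7 with $n=\lfloor m/2\rfloor$ and $\epsilon=1/\ln(m/d)$, because the terms $L_{\rm B}(d)$ and $2/d$ are $o(1/\ln(m/d))$. ∎

Theorem 8 answers the question raised in Sec. I. Let $m_\varepsilon(d)$ be the least $m$ with $L^*(d,m)\le\varepsilon$. If $d\to\infty$ first and then $\varepsilon\to0$,
$$
\frac{\pi^2/6-1-o(1)}\varepsilon\le\ln\frac{m_\varepsilon(d)}d\le\frac{1+o(1)}\varepsilon .
$$
Halving a small loss thus requires a fixed power of the previous number of facets per dimension, up to the gap between the two constants.

*Remark (comparison with the cone bound):* Consider $m$ circular cones, each occupying a fraction $1/m$ of the sphere. The ratio of their normalized moment to that of the ball is
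$$
\frac{\mathrm E\,z^{-d-2}}{(\mathrm E\,z^{-d})^{1+2/d}},
$$
where $z$ is a coordinate of a uniform unit vector, conditioned on the cap $\{z\ge z_0\}$ of measure $1/m$. For $d\ge3$, the density of $z$ is nonincreasing on $[z_0,1]$, and $z_0\ge c/\sqrt d$ for a universal $c>0$. Hence $z\le z_0(1+1/d)$ with probability at least $z_0/d$, and the ratio is at most $(ed/z_0)^{2/d}$. The resulting bound on the loss is $O(\ln d/d)$ for every $m$. By (19), the true order is $1$ for $m=O(d)$, and $1/\ln d$ for $m=d^2$.

## V. Discussions on Quantizers with Polyhedral Cells

### A. Quantization at Finite Rates

Every nearest-neighbor quantizer with a finite codebook has polyhedral cells. The following converse needs no assumption on the structure of the codebook.

**Corollary 9**: *Let $X$ be a source as in Sec. II-A. Consider a quantizer with polyhedral cells, output entropy $R$ nats per dimension, and mean square error at most $\Delta<1/\mathcal J$ per dimension. Suppose that the cell containing $X$ has at most $m$ facets on average. Then, with $\theta=1-\sqrt{\mathcal J\Delta}$,*
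$$
R\ge\frac{h(X)}d-\frac12\ln(2\pi e\Delta)+\frac{\theta^2}{576\,\ln\big(68(1+m/d)/\theta\big)}.\tag{21}
$$
*As $\mathcal J\Delta\to0$ and $m/d\to\infty$, the last term can be replaced by $(\pi^2/6-1-o(1))/(2\ln(m/d))$.*

*Proof:* Replacing the reproduction points by centroids does not increase the distortion, and the right side of (21) decreases in $\Delta$. The claims then follow from (4) and Corollaries 5 and 6. ∎

For a white Gaussian source of unit variance, $\mathcal J=1$, and the first two terms of (21) equal the rate-distortion function $\frac12\ln(1/\Delta)$. At any fixed $\Delta\in(0,1)$, a redundancy of $\varepsilon$ therefore requires at least $d\,e^{c(\Delta)/\varepsilon}$ facets per cell on average, for some $c(\Delta)>0$ and all sufficiently small $\varepsilon$. This holds in every dimension, with or without entropy coding.

### B. Lattice Quantizers

The polytopes (17) can serve as shaping regions, but they need not tile space. For lattices we obtain a slightly weaker upper bound.

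**Corollary 10**: *Let $d\ge2$, $m\ge2d$ and $\ell=\ln(2m/d)$. Let $L_{\rm lat}(d,m)$ be the infimum of the loss over $d$-dimensional lattices with at most $m$ Voronoi facets. There are universal constants $c,C>0$ such that*
$$
c\Big(\frac1\ell+\frac{\ln d}d\Big)\le L_{\rm lat}(d,m)\le C\Big(\frac{\ln(1+\ell)}\ell+\frac{\ln d}d\Big).
$$

*Proof:* The lower bound is contained in Theorem 8. For the upper bound we use two known facts. In each dimension $s\ge2$ there is a lattice with loss $O(\ln s/s)$ [3], and every $s$-dimensional lattice has at most $2(2^s-1)$ Voronoi facets [5].

Let $k=\lfloor\frac12\log_2(m/d)\rfloor$. If $k<2$, use $\mathbb Z^d$. If $k>d$, use one such lattice in dimension $d$. Otherwise, split the coordinates into blocks of sizes between $k$ and $2k-1$. Use such a lattice in each block, scaled so that all blocks have the same second moment per dimension. The product has at most $d\,4^k\le m$ facets. Its loss is a weighted average of the losses of the blocks, hence $O(\ln k/k)$. ∎

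## VI. Concluding Remarks

We have determined, up to universal constants, the least loss of a polytope with a prescribed number of facets, for every dimension and every number of facets. The loss decays only logarithmically in the number of facets per dimension until it reaches the order of the sphere bound. The same obstruction applies to quantizers with polyhedral cells, including those for a Gaussian source at finite rates.

Two finer questions are not settled here.

- The asymptotic constant in (20) is known only to lie in $[\pi^2/6-1,\,1]$. Lemma 3 treats all sets of active facets as possible, and an improvement may require information about which sets actually occur.
- For cells that tile space, Corollary 10 leaves a factor of order $\ln\ln(m/d)$. We do not know whether a lattice, or any partition into convex cells, can match the random polytopes of Proposition 7.

## Appendix A: Proof of Lemma 1

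Write $v=v_\delta(x)$. Since $(1-\delta)x\in(1-\delta)P$, the characterization of the nearest point gives
$$
0\ge\langle v,(1-\delta)x-p_\delta(x)\rangle=\langle v,v-\delta x\rangle .
$$
Expanding $\delta x=v+(\delta x-v)$, we get $\delta^2\|x\|^2\ge\|v\|^2+\|v-\delta x\|^2$. This proves (7).

Let $\sigma(w)=\sup_{z\in P}\langle w,z\rangle$ be the support function of $P$. It is nonnegative and, since $P$ is a polyhedron, continuous on the set where it is finite. Fix $x\in P$ and put $\gamma(s)=\sigma(v_s(x))$. Then $\gamma$ is finite and continuous on $[0,1)$, and $\gamma(0)=0$.

For each face $F$, the set of $s$ with $x\in(1-s)\,\mathrm{relint}F+N_F$ is convex, hence an interval. These finitely many intervals partition $[0,1)$. On the interval belonging to $F$, (5) gives
$$
\gamma(s)=\langle v_s(x),y_F\rangle=\langle\Pi_Fx,y_F\rangle-(1-s)\|y_F\|^2,
$$
so $\gamma'(s)=\|y_F\|^2$ in its interior. Moreover,
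$$
\Pi_sx=(1-s)y_F+v_s(x),\qquad\langle y_F,v_s(x)\rangle=\gamma(s)\ge0,
$$
which implies $(1-s)\|y_F\|\le\|\Pi_sx\|$. Since $x\in P$,
$$
\langle x,v_\delta(x)\rangle\le\gamma(\delta)=\int_0^\delta\gamma'(s)\,\mathrm ds\le\int_0^\delta\frac{\|\Pi_sx\|^2}{(1-s)^2}\,\mathrm ds .
$$
This proves (8). ∎

## Appendix B: Proof of Proposition 7

The set (17) is symmetric and, since $n>d$, almost surely bounded. In each fixed direction its radial function has the law of $1/M$, where $M$ is the largest absolute value of $n$ independent standard normal variables. Let
$$
\chi(s)=\ln\mathrm E\,M^{-s},
$$
which is finite for $0\le s<n$. Write $V=\mathrm{vol}(P)$ and $Q=\int_P\|x\|^2\,\mathrm dx$, and let $\omega_d$ be the volume of the unit ball. Integration in polar coordinates gives
$$
\mathrm EV=\omega_d\,e^{\chi(d)},\qquad\mathrm EQ=\frac{d\,\omega_d}{d+2}\,e^{\chi(d+2)} .
$$
By Jensen's inequality, $\mathrm EV^{1+2/d}\ge(\mathrm EV)^{1+2/d}$. Hence $Q/V^{1+2/d}\le\mathrm EQ/(\mathrm EV)^{1+2/d}$ with positive probability. On this event,
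$$
L(P)-L_{\rm B}(d)\le\chi(d+2)-\frac{d+2}d\chi(d)=(d+2)\int_d^{d+2}\frac{D_s}{s^2}\,\mathrm ds\le\frac2d\max_{d\le s\le d+2}D_s,\tag{22}
$$
where $D_s=s\chi'(s)-\chi(s)$.

It remains to bound $D_s$. Let $F(t)$ be the probability that a standard normal variable lies in $[-t,t]$. The variable $-n\ln F(M)$ is standard exponential. Define the decreasing function $t(w)$ by $-n\ln F(t(w))=w$, and consider the tilted density
$$
p_s(w)=e^{-w-\chi(s)}\,t(w)^{-s},\qquad w>0 .
$$
Then $D_s=\int_0^\infty p_s(w)\ln\big(e^wp_s(w)\big)\,\mathrm dw$. Since $e^wp_s(w)$ is increasing, we have $1\ge\int_w^\infty p_s\ge p_s(w)$. Therefore
$$
D_s\le A_s:=\int_0^\infty w\,p_s(w)\,\mathrm dw .
$$
As $w\to\infty$, $p_s(w)$ is $O(e^{-(1-s/n)w})$. So $A_s$ is finite, and $wp_s(w)$ vanishes at both endpoints. Integrating its derivative gives
$$
A_s=1+s\int_0^\infty g(t(w))\,p_s(w)\,\mathrm dw,\qquad g(t):=\frac{-F(t)\ln F(t)}{tF'(t)} .\tag{23}
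$$

The function $g$ satisfies two bounds. First, $-F\ln F\le1-F\le F'(t)/t$, so $g(t)\le t^{-2}$. Second, $F(t)\le tF'(0)=tF'(t)e^{t^2/2}$, so $g(t)\le-e^{t^2/2}\ln F(t)$.

Define $t_0>0$ by $e^{t_0^2/2}=\epsilon n/(d+2)$. Using the first bound for $t\ge t_0$ and the second for $t<t_0$, we get
$$
g(t(w))\le\frac1{t_0^2}+\frac{\epsilon w}{d+2}.
$$
For $s\le d+2$, (23) now gives $A_s\le1+(d+2)/t_0^2+\epsilon A_s$. Hence
$$
D_s\le\frac{1+(d+2)/t_0^2}{1-\epsilon},
$$
and substitution into (22) proves (18). ∎
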